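\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\def\h{{\widetilde H}}
\def\C{{\mathcal C}}

\begin{document}

\title[Gorenstein complexes and second powers of monomial ideals]
{Gorenstein complexes and Cohen-Macaulayness of second powers of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, over any fixed field, that a squarefree monomial ideal with Cohen-Macaulay square is Gorenstein. This answers a question of Rinaldo, Terai and Yoshida, and gives Vasconcelos' conjecture on Cohen-Macaulay conormal modules for all monomial ideals. We also extend the Hoang--Trung characterization of triangle-free Gorenstein graphs to hypergraphs.
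\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $k$ and let $R=k[x_1,\ldots,x_n]$. A proper homogeneous ideal $I$ of $R$ is called {\it Cohen-Macaulay} (resp. {\it Gorenstein}) when $R/I$ is. It is {\it generically a complete intersection} if $I_{\mathfrak p}$ is generated by a regular sequence for each minimal prime $\mathfrak p$ of $I$, and {\it syzygetic} if the natural map $\Sym^2(I)\to I^2$ is bijective. The minimal nonfaces of a simplicial complex $\Delta$ on $\{1,\ldots,n\}$ are its {\it circuits}. They form a hypergraph whose edge ideal is the Stanley-Reisner ideal $I_\Delta$.

Terai and Trung \cite{TT} proved that $I_\Delta^m$ is Cohen-Macaulay for some $m\geqslant 3$ only if $I_\Delta$ is a complete intersection. H\`a and Minh \cite{HM} recently obtained the same conclusion from the Cohen-Macaulayness of $I_\Delta^r/I_\Delta^m$, where $1\leqslant r<m$ and $m\geqslant 3$. The square, and with it the conormal module $I/I^2$, is the exceptional case. Here Vasconcelos \cite[Conjecture (B)]{Va} conjectured that a syzygetic Cohen-Macaulay ideal with Cohen-Macaulay conormal module is Gorenstein. Mantero and Xie \cite{MX} showed that this fails in general if ``syzygetic'' is replaced by ``generically a complete intersection''.

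For Stanley-Reisner ideals, the complexes of dimension at most $2$ with $I_\Delta^2$ Cohen-Macaulay are classified in \cite{MT1} and \cite{TrTu}. Rinaldo, Terai and Yoshida \cite{RTY} proved that $\Delta$ is Gorenstein if $I_\Delta^2$ is Cohen-Macaulay over {\it every} field, or over a field of characteristic $2$. They asked whether one arbitrary field suffices \cite[Question 2.8]{RTY}. Hoang and Trung \cite{HT} settled the case of edge ideals: for a graph $G$ without isolated vertices, $I(G)^2$ is Cohen-Macaulay if and only if $G$ is triangle-free and Gorenstein, if and only if $G$ is a triangle-free member of the class $W_2$. Hoang, Rinaldo and Terai \cite{HRT} added Serre's condition $(S_2)$ for $R/I(G)^2$ to this list.

Our main result answers the question of \cite{RTY} and proves Vasconcelos' conjecture for monomial ideals.
\smallskip

\noindent {\bf Theorem \ref{mth}.} {\it Let $I$ be a monomial ideal such that $I^2$ is Cohen-Macaulay. If $I$ is generically a complete intersection (for instance, squarefree) or syzygetic, then $I$ is Gorenstein.}
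\smallskip

It is deduced from an extension of the theorem of \cite{HT} to arbitrary complexes. We say that $\Delta$ is {\it $2$-packed} if $I_\Delta^2$ equals the symbolic power $I_\Delta^{(2)}$. We say that $\Delta$ is in $W_2$ if it is pure and stays pure of the same dimension when any one vertex is deleted. A {\it special triangle} consists of three vertices and three circuits which meet the set of these vertices in its three $2$-element subsets. The independence complex of a graph $G$ is $2$-packed if and only if it has no special triangle, if and only if $G$ is triangle-free.
\smallskip

\noindent {\bf Theorem \ref{cth}.} {\it Let $\Delta$ be a simplicial complex which is not a cone, and consider the conditions:
\begin{enumerate}
\item $\Delta$ is $2$-packed and Gorenstein;
\item $\Delta$ is a $2$-packed member of $W_2$;
\item $I_\Delta^2$ is Cohen-Macaulay.
\end{enumerate}
Then the following statements hold.
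\begin{enumerate}
\item[(a)] $(3)\Longrightarrow(1)\Longrightarrow(2)$.
\item[(b)] Condition $(2)$ holds if and only if $R/I_\Delta^2$ satisfies $(S_2)$. In this case $\Delta$ is an orientable normal pseudomanifold, simply connected if $\dim\Delta\geqslant 2$.
\item[(c)] If $I_\Delta$ is generated in degrees at most $3$, or if $\dim\Delta\leqslant 3$, then $(1)$ and $(2)$ are equivalent and imply that $\Delta$ is a PL sphere.
\item[(d)] If $\Delta$ has no special triangle, then it is $2$-packed, and $(1)$, $(2)$, $(3)$ are equivalent and imply that $\Delta$ is a PL sphere.
\end{enumerate}}
\smallskip

The results of \cite{HT} and \cite{HRT} on graphs follow from (b) and (d). What was missing in \cite{RTY} is the orientability of $\Delta$, and we obtain it from simple connectivity. We also show that $(3)$ is independent of $k$ when $\dim\Delta\leqslant 4$, which was known for $\dim\Delta\leqslant 2$. The implication $(1)\Rightarrow(3)$ is false in general, by an example in \cite{HRT}. We have not been able to decide whether $(2)\Rightarrow(1)$ always holds, nor whether $(3)$ is independent of $k$ in all dimensions.

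Section 1 collects the criteria that we need. Section 2 studies the topology of the $2$-packed members of $W_2$. The two theorems are proved in Section 3.

\section{Preliminaries}

Every complex, including every link, is regarded as a complex on its own vertex set, so circuits have at least two elements. We often write $a$ for $\{a\}$ and $abc$ for $\{a,b,c\}$. For a face $F$ of $\Delta$ put
$$\st_\Delta F=\{X\mid X\cup F\in\Delta\},\qquad \lk_\Delta F=\{X\in\st_\Delta F\mid X\cap F=\emptyset\}.$$
The complex $\Delta=\lk_\Delta\emptyset$ counts as one of its own links. Each circuit of $\lk_\Delta F$ has the form $C\setminus F$ for a circuit $C$ of $\Delta$. Two vertices are {\it adjacent} if they span an edge of $\Delta$, and distances are measured in the $1$-skeleton.

A {\it ridge} of a pure complex is a face of codimension one. Thus $\Delta$ is in $W_2$ exactly when it is pure and each ridge lies in at least two facets; this property passes to links. If $\Delta$ is pure and all its links of positive dimension are connected, then it is {\it strongly connected}: any two facets are joined by a sequence of facets in which consecutive ones share a ridge. If, in addition, each ridge lies in exactly two facets, then $\Delta$ is a {\it normal pseudomanifold}. Links of normal pseudomanifolds are normal pseudomanifolds. An orientable one has top reduced homology $k$.

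We begin with the criteria of Reisner and Stanley \cite[Chapter II, Corollary 4.2 and Theorem 5.1]{S}.

\begin{lem}\label{RS}
$\Delta$ is Cohen-Macaulay if and only if $\h_i(\Lambda;k)=0$ for all links $\Lambda$ and all $i<\dim\Lambda$. If $\Delta$ is not a cone, then it is Gorenstein if and only if, in addition, $\h_{\dim\Lambda}(\Lambda;k)\cong k$ for all links $\Lambda$.
\end{lem}

For a pure complex $\Delta$ and a finite set $V$, let $\Delta^V$ be the subcomplex generated by the facets that miss at most one element of $V$. The next lemma combines \cite[Corollary 3.3]{RTY} and \cite[Theorem 2.1]{MT2}.

\begin{lem}\label{symb}
Let $\Delta$ be pure.
\begin{enumerate}
\item $R/I_\Delta^{(2)}$ satisfies $(S_2)$ if and only if every link of positive dimension has diameter at most $2$.
\item $I_\Delta^{(2)}$ is Cohen-Macaulay if and only if $\Delta$ and all $\Delta^V$ with $2\leqslant|V|\leqslant\dim\Delta+1$ are Cohen-Macaulay.
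\end{enumerate}
\end{lem}

The following is a variant of the criterion for $I_\Delta^2=I_\Delta^{(2)}$ in \cite[Section 4]{RTY}.

\begin{lem}\label{pack}
$\Delta$ is $2$-packed if and only if the following holds for every link $\Lambda$ and every set $V$ of vertices of $\Lambda$ with $V\notin\Lambda$: if the circuits of $\Lambda$ contained in $V$ meet pairwise, then they have a common vertex. In particular, links of $2$-packed complexes are $2$-packed.
\end{lem}
\begin{proof}
Given a monomial $u$, let $F$ and $V$ index the variables whose exponents in $u$ are at least $2$ and exactly $1$, respectively. If $F\notin\Delta$, then $u\in I_\Delta^2$. Otherwise let $\Lambda=\lk_\Delta F$. Then $u\in I_\Delta^2$ if and only if $V$ contains two disjoint sets which are not in $\Lambda$. On the other hand, $u\in I_\Delta^{(2)}$ if and only if no facet contains $F$ and all but at most one element of $V$, that is, if and only if neither $V$ nor any $V\setminus v$ is in $\Lambda$.

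If some $v\in V$ is not a vertex of $\Lambda$, the second condition implies the first, by means of the sets $\{v\}$ and $V\setminus v$. If $V$ consists of vertices of $\Lambda$, the second condition says that $V$ contains circuits of $\Lambda$ and that they have no common vertex. The lemma follows.
\end{proof}

Let $\C$ be a nonempty family of nonempty faces of $\Delta$, and let $U$ be the poset of the faces that contain a member of $\C$. We identify $U$ with its order complex, a subcomplex of the barycentric subdivision of $\Delta$. For $X\in U$, let $\kappa(X)$ be the union of the members of $\C$ contained in $X$. We call $\C$ {\it conical} if there is $C_0\in\C$ such that $\kappa(X)\cup C_0\in\Delta$ for all $X\in U$. This is the case, for example, when the union of all members of $\C$ is a face.

\begin{lem}\label{coll}
If $\C$ is conical, then $U$ is collapsible.
\end{lem}
\begin{proof}
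A poset collapses onto the image of any descending or ascending closure operator \cite[Theorem 13.12]{Ko}. Now $\kappa$ is a descending closure operator on $U$, and $X\mapsto X\cup C_0$ is an ascending one on $\kappa(U)$. The image of the latter has the least element $C_0$, so it is a cone.
\end{proof}

\section{The Topology of $2$-packed Complexes in $W_2$}

For a vertex $a$ of $\Delta$, let $N(a)$ be the set of vertices $v$ such that $\{a,v\}$ is a circuit.

\begin{lem}\label{N}
If $\Delta$ is $2$-packed, then $N(a)$ is a face for every vertex $a$. In particular, no link has three pairwise nonadjacent vertices, and if $\Delta$ is pure, then each ridge lies in at most two facets.
\end{lem}
\begin{proof}
Suppose that $N(a)$ contains a circuit $E$. The circuits contained in $E\cup a$ are $E$ and the pairs $\{a,v\}$ with $v\in E$. They meet pairwise and have no common vertex, against Lemma \ref{pack}. The other assertions follow by passing to links.
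\end{proof}

For edge ideals the next proposition is contained in \cite{HT} and \cite{HRT}. The use of one-dimensional links in its proof goes back to \cite[Lemma 2.2]{RTY}.

\begin{prop}\label{S2}
Suppose that $\Delta$ is not a cone. Then $R/I_\Delta^2$ satisfies $(S_2)$ if and only if $\Delta$ is a $2$-packed member of $W_2$. In this case $\Delta$ is a normal pseudomanifold whose links of positive dimension have diameter at most $2$.
\end{prop}
\begin{proof}
Let $\Delta$ be a $2$-packed member of $W_2$, and let $\Lambda$ be a link of positive dimension. Suppose that two vertices $a,b$ of $\Lambda$ are at distance more than $2$. In $\Lambda$, all vertices of the star of $a$ then belong to the face $N(b)$. So $a$ lies in only one facet of $\Lambda$, and the same is true of any ridge containing $a$. This contradicts $\Lambda\in W_2$. Hence $\Lambda$ has diameter at most $2$. By Lemmas \ref{symb} and \ref{N}, $R/I_\Delta^2$ satisfies $(S_2)$ and $\Delta$ is a normal pseudomanifold.

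Conversely, let $R/I_\Delta^2$ satisfy $(S_2)$. Then $I_\Delta^2$ is unmixed, so $\Delta$ is pure and $2$-packed. By Lemma \ref{symb} its links of positive dimension have diameter at most $2$, and so $\Delta$ is strongly connected. Suppose that $F$ is a facet, $v\in F$, and $F\setminus v$ lies in no other facet. Let $F'=(F\setminus w)\cup w'$ be a facet sharing a ridge with $F$. Then $w\ne v$. The graph $\lk_\Delta(F\setminus\{v,w\})$ is connected, has degrees at most $2$ by Lemma \ref{N}, and contains the path $w,v,w'$, where $w$ has degree $1$. As its diameter is at most $2$, it equals this path. Thus $v\in F'$, and $F'\setminus v$ lies in no facet other than $F'$. By strong connectivity every facet contains $v$, so $\Delta$ is a cone, a contradiction. Hence $\Delta$ is in $W_2$.
\end{proof}

For a vertex $a$ put
$$\C(a)=\{C\setminus a\mid C \text{ is a circuit containing } a\},\qquad U(a)=\{X\in\Delta\mid X\notin\st_\Delta a\}.$$
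Then $U(a)$ is the poset of the faces containing a member of $\C(a)$. We call $a$ {\it conical} if $\C(a)$ is conical. In the independence complex of a triangle-free graph, every non-isolated vertex of the graph is conical, and this is what drives \cite{HT} and Barmak's paper \cite{Ba}. The following lemma is our substitute for that fact. Its proof amounts to the known observation that monomial ideals $J,K$ with $J\cap K=JK$ involve disjoint sets of variables.

\begin{lem}\label{quad}
If $\Delta$ is $2$-packed and $\{a,b\}$ is a circuit, then $a$ is conical.
\end{lem}
\begin{proof}
We show that $\kappa(X)\cup b\in\Delta$ for all $X\in U(a)$. This is clear if $b\in X$, so assume that $b\notin X$. Let $\mathcal A$ and $\mathcal B$ consist of the members of $\C(a)$ and of $\C(b)$, respectively, that are contained in $X$. Both families are antichains.

We claim that $A\cap B=\emptyset$ for all $A\in\mathcal A$ and $B\in\mathcal B$. If not, choose $A,B$ with $A\cap B\neq\emptyset$ and $|A\cup B|$ minimal. The set $A\cup B\cup\{a,b\}$ contains the circuits $A\cup a$, $B\cup b$ and $\{a,b\}$, which have no common vertex. By Lemma \ref{pack} it contains two disjoint circuits. Each of them meets $\{a,b\}$, because $X$ is a face. Hence there are disjoint $A'\in\mathcal A$ and $B'\in\mathcal B$ inside $A\cup B$. Since $A'$ is not a proper subset of $A$, it meets $B$. By minimality $A'\cup B=A\cup B$, so $A\setminus B\subseteq A'$. Then $B'\subseteq B$, and so $B'=B$. But $A'$ meets $B$ and not $B'$. This contradiction proves the claim.

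By the claim, $\kappa(X)$ contains no member of $\mathcal B$. Therefore $\kappa(X)\cup b\in\Delta$.
\end{proof}

\begin{lem}\label{top}
Let $\Delta$ be a normal pseudomanifold with a conical vertex $a$.
\begin{enumerate}
\item If $\dim\Delta\geqslant 2$, then $\Delta$ is simply connected.
\item If the links of all vertices are PL spheres, then $\Delta$ is a PL sphere.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We first show, by induction on the dimension, that $U(a)$ is nonempty and connected for any vertex $a$ of any normal pseudomanifold. In dimension $0$ it is a point. In positive dimension, put $U_Z=\{X\in U(a)\mid Z\subseteq X\}$ for each nonempty face $Z$ with $a\notin Z$. If $Z\in U(a)$, then $U_Z$ has a least element. Otherwise $a$ is a vertex of $\lk_\Delta Z$, and $U_Z$ is isomorphic to the poset $U(a)$ of this link. In both cases $U_Z$ is nonempty and connected. The $1$-skeleton stays connected when $a$ is deleted: in dimension $1$ it is a cycle, and in higher dimension $\lk_\Delta a$ is connected. The sets $U_v$ cover $U(a)$, and $U_v\cap U_w=U_{vw}\neq\emptyset$ for each edge $vw$ avoiding $a$. So $U(a)$ is connected.

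Now let $\dim\Delta\geqslant2$. As $\lk_\Delta a$ is connected, every loop is freely homotopic to an edge loop $v_0,v_1,\ldots,v_m=v_0$ avoiding $a$. Choose $X_i\in U_{v_iv_{i+1}}$, and join $X_{i-1}$ to $X_i$ by a path in $U_{v_i}$, with indices modulo $m$. This path lies in the contractible complex $\st_\Delta v_i$, so it is homotopic to the path $X_{i-1},v_i,X_i$ of the barycentric subdivision. The path $v_i,X_i,v_{i+1}$ is homotopic to the edge $v_iv_{i+1}$ inside the simplex $X_i$. Hence our loop is freely homotopic to a loop in $U(a)$, which is contractible by Lemma \ref{coll}.

(2) We may assume that $\dim\Delta\geqslant1$. Then $\Delta$ is a closed PL manifold. In its barycentric subdivision, $\st_\Delta a$ and $U(a)$ are full subcomplexes on complementary sets of vertices. So their derived neighborhoods cover $\Delta$ and meet in their common boundary. Both subcomplexes are collapsible, hence both neighborhoods are PL balls \cite[Corollary 3.27]{RoSa}. Their union is a PL sphere.
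\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{pi}
A $2$-packed member $\Delta$ of $W_2$ is orientable, and it is simply connected if $\dim\Delta\geqslant 2$.
\end{prop}
\begin{proof}
We use Proposition \ref{S2} for $\Delta$ and its links. If $\dim\Delta\leqslant1$ there is nothing to prove, so let $\dim\Delta\geqslant 2$. If some circuit has two elements, then $\Delta$ is simply connected by Lemmas \ref{quad} and \ref{top}. Assume therefore that any two vertices are adjacent. It then suffices to show that the loop $a,b,c,a$ is null-homotopic for each circuit $abc$. This is clear if $aby$, $acy$ and $bcy$ are all faces for some vertex $y\notin abc$, so we assume that
\begin{equation}\label{noapex}
\text{there is no such vertex } y.
\end{equation}

Let $A$ be the set of vertices $x$ such that $bcx$ is a circuit. This is the set $N(c)$ of the complex $\lk_\Delta b$, so $A\cup b\in\Delta$ by Lemma \ref{N}. Let $H$ be a maximal set, disjoint from $abc$, such that $H\cup ab$ and $H\cup ac$ are faces. By \eqref{noapex} we have $H\subseteq A$. In $\lk_\Delta(H\cup a)$, the vertices $b,c$ are nonadjacent and have no common neighbor, so this link has dimension $0$. Thus $H\cup ab$ is a facet. It is contained in the face $A\cup b$, whence $A=H\cup a$. Also $H\neq\emptyset$, since $\dim\Delta\geqslant 2$.

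Take $x\in H$. The link of $(H\setminus x)\cup a$ is a cycle of length at most $5$. It contains the path $b,x,c$, and $b,c$ are nonadjacent in it. Let $y$ and $z$ be the neighbors of $b$ and of $c$, respectively, other than $x$ on this cycle. Then $aby$ and $acz$ are faces. So are $bcy$ and $bcz$, because $y,z\notin A$. By \eqref{noapex}, $acy$ and $abz$ are circuits. In particular $y\neq z$, so the cycle has length $5$ and $ayz$ is a face.

The circuits contained in $\{a,b,c,y,z\}$ have at least three elements each, so they meet pairwise. By Lemma \ref{pack} they have a common vertex. As $abc$, $acy$ and $abz$ are among them, this vertex is $a$. Hence $\{b,c,y,z\}$ is a face. The loop $a,b,c,a$ is therefore homotopic to $a,b,y,z,c,a$, which lies in the cone $\st_\Delta a$. This proves that $\Delta$ is simply connected.

By induction on the dimension, the link of each vertex $v$ is orientable. Choose a coherent orientation $o_v$ of the facets containing $v$. The link of an edge $vw$ is strongly connected, so there is a sign $\varepsilon_{vw}$ with $o_v=\varepsilon_{vw}o_w$ on all facets containing $vw$. For a face $uvw$, comparison on one facet containing it gives $\varepsilon_{uv}\varepsilon_{vw}\varepsilon_{wu}=1$. Thus $\varepsilon$ is a $1$-cocycle with values in $\{\pm1\}$. It is a coboundary, since $\Delta$ is simply connected. After reversing some of the $o_v$, they agree with each other and orient $\Delta$.
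\end{proof}

To obtain spheres we need two more sources of conical vertices.

\begin{lem}\label{cubic}
Let $\Delta$ be $2$-packed, and suppose that every circuit has exactly three elements. Then the union of the members of $\C(a)$ is a face for every vertex $a$.
\end{lem}
\begin{proof}
We use two facts.
\begin{enumerate}
\item[(i)] The circuits contained in a set of at most five vertices have a common vertex.
\item[(ii)] If $wpq$ and $wst$ are circuits, then $\{p,q,s,t\}$ contains no circuit.
\end{enumerate}
The first follows from Lemma \ref{pack}. The second follows from (i) if $p,q,s,t$ are distinct, and from Lemma \ref{N} for $\lk_\Delta p$ if, say, $p=s$.

Let $G$ be the graph whose edges are the members of $\C(a)$ and whose vertices are their ends. It is triangle-free, by Lemma \ref{N} for $\lk_\Delta a$. Suppose that a circuit $xyz$ consists of vertices of $G$, and let $xx'$, $yy'$, $zz'$ be any edges of $G$. By (ii), none of $x',y',z'$ lies in $xyz$. They are also distinct, for if $x'=y'$, then $axx'$, $ayx'$, $xyz$ violate (i). Thus:
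\begin{enumerate}
\item[(iii)] if a circuit consists of vertices of $G$, then no two of its vertices are joined in $G$ or have a common neighbor in $G$.
\end{enumerate}

We claim that $x'y'z$ is a circuit or $x'y'$ is an edge of $G$. Suppose not, and let $F=x'y'z$, a face. Then $F\cup a$ is a face, because $x'z$ and $y'z$ are not edges of $G$ by (iii). Next, $xx'y'$ and $xx'z$ are faces by (ii). So is $xy'z$, since otherwise $xy'z$, $xyz$, $ayy'$ would violate (i). Hence $F\cup x$ is a face, and likewise $F\cup y$. Now $a,x,y$ are pairwise nonadjacent vertices of $\lk_\Delta F$, against Lemma \ref{N}. This proves the claim, which holds equally for the pairs $x'z'$ and $y'z'$.

If $x'y'$ were an edge of $G$, then one of $x'z'$ and $y'z'$, say $y'z'$, would not be. By the claim $xy'z'$ would be a circuit, in which $x$ and $y'$ have the common neighbor $x'$ in $G$. This contradicts (iii). By symmetry, none of the three pairs is an edge of $G$. Therefore
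$$axx',\quad ayy',\quad azz',\quad xyz,\quad x'y'z,\quad x'yz',\quad xy'z'$$
are circuits. They are the lines of a Fano plane. Any other triple of its points lies in the union of two lines with their common point removed, so it is not a circuit, by (ii). Thus the circuits on these seven points meet pairwise and have no common vertex, against Lemma \ref{pack}.
\end{proof}

The first assertion of the next lemma is known \cite[Section 4]{RTY}.

\begin{lem}\label{tri}
Suppose that $\Delta$ has no special triangle.
\begin{enumerate}
\item No link of $\Delta$ has a special triangle, and $\Delta$ is $2$-packed.
\item Let $E_1,\ldots,E_s$ be circuits containing a vertex $a$, and let $T$ be a face such that each $(E_i\cup T)\setminus a$ is a face. Then $(E_1\cup\cdots\cup E_s\cup T)\setminus a$ is a face.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A special triangle of a link lifts to one of $\Delta$. Suppose that some circuits of a link meet pairwise and have no common vertex. Take a minimal subfamily $C_1,\ldots,C_m$ with no common vertex. Then $m\geqslant3$, and we can choose $v_i\in\bigcap_{j\neq i}C_j$. The vertices $v_1,v_2,v_3$ and the circuits $C_1,C_2,C_3$ form a special triangle. So Lemma \ref{pack} applies.

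(2) Suppose that the set in question contains a circuit $E$. Take a minimal subfamily of the $E_i$ that covers $E\setminus T$. By hypothesis it has at least two members, say $E_1$ and $E_2$. By minimality there are $u,v\in E$ with $u\in E_1\setminus E_2$ and $v\in E_2\setminus E_1$. Then $a,u,v$ and $E_1,E_2,E$ form a special triangle.
\end{proof}

\begin{prop}\label{sphere}
Let $\Delta$ be a $2$-packed member of $W_2$. Then $\Delta$ is a PL sphere in each of the following cases:
\begin{enumerate}
\item every circuit has at most three elements;
\item $\Delta$ has no special triangle;
\item $\dim\Delta\leqslant 3$.
\end{enumerate}
\end{prop}
\begin{proof}
Each hypothesis passes to links, and the assertion is clear if $\dim\Delta\leqslant1$. By induction we may assume that the links of all vertices are PL spheres. Every vertex lies in a circuit, since $\Delta$ is not a cone. In case (1) there is a conical vertex by Lemma \ref{quad} or Lemma \ref{cubic}. In case (2) there is one by Lemma \ref{tri}(2) with $T=\emptyset$. In both cases Lemma \ref{top}(2) applies. In case (3), $\Delta$ is a simply connected closed manifold of dimension $2$ or $3$ by Proposition \ref{pi}. It is a sphere by the classification of surfaces and by Perelman's theorem \cite{MoT}.
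\end{proof}

\section{Cohen-Macaulayness of the second power of monomial ideals}

We first make Lemma \ref{symb}(2) more explicit. The link of a face $F$ in $\Delta^V$ is $\Lambda^{V\setminus F}$, where $\Lambda=\lk_\Delta F$, and it has the same dimension as $\Lambda$. Moreover, $\Lambda^V=\Lambda$ if $|V|\leqslant1$, and $\Lambda^V$ is a cone over $v$ if $v\in V$ and $V\setminus v\notin\Lambda$. So, apart from the links of $\Delta$, only the complexes in the next lemma matter in Reisner's criterion for $\Delta^V$. Similar subcomplexes occur in the work of Altmann and Christophersen \cite{AC} on cotangent cohomology.

\begin{lem}\label{wall}
Let $\Lambda$ be a pure complex, and let $V$ be a set of at least two vertices whose proper subsets are faces. Fix $a\in V$ and put $\Sigma=\lk_\Lambda(V\setminus a)$. Let $M$ be the subcomplex of those $H\in\Sigma$ for which every circuit of $\Lambda$ contained in $H\cup V$ contains $V$. Then, with any coefficients,
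$$\h_i(\Lambda^V)\cong\h_{i-|V|+1}(M)\quad\text{for all } i.$$
\end{lem}
\begin{proof}
For a set $H$ disjoint from $V$, put $D(H)=\{v\in V\mid H\cup(V\setminus v)\in\Lambda\}$. Let $L$ be the complex of those $H$ with $D(H)=V$, and let $K\subseteq L$ be the complex of those with $H\cup V\in\Lambda$. If $V$ is a circuit, then $K$ has no faces at all. We have $M=L\cup(a*K)$, where $*$ denotes the join. Write $\langle V\rangle$ for the simplex on $V$ and $\partial V$ for its boundary, and put
$$\Gamma=(\partial V*L)\cup(\langle V\rangle*K)\subseteq\Lambda^V.$$

The faces of $\Lambda^V$ outside $\Gamma$ are the sets $H\cup S$ with $H\notin L$ and $S\subseteq V\setminus v$ for some $v\in D(H)$. For a fixed $H$ with $D(H)\neq\emptyset$, these sets $S$ form a cone over any element of $V\setminus D(H)$. Filtering the chain complex of the pair $(\Lambda^V,\Gamma)$ by $|H|$, we see that it is acyclic. So $\h_i(\Lambda^V)\cong\h_i(\Gamma)$.

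If $V$ is a circuit, then $\Gamma=\partial V*M$ and we are done. Otherwise $\langle V\rangle*K$ and $a*K$ are cones, and
$$\h_i(\Gamma)\cong H_i(\partial V*L,\partial V*K)\cong H_{i-|V|+1}(L,K)\cong\h_{i-|V|+1}(M).\qedhere$$
\end{proof}

\begin{lem}\label{CM}
If $\Delta$ is in $W_2$ and has no special triangle, then $I_\Delta^2$ is Cohen-Macaulay.
\end{lem}
\begin{proof}
By Lemma \ref{tri} and Proposition \ref{sphere}, $I_\Delta^2=I_\Delta^{(2)}$ and all links of $\Delta$ are PL spheres. Let $\Lambda$ be a link, and let $V,a,\Sigma,M$ be as in Lemma \ref{wall}. Since $\dim\Sigma=\dim\Lambda-|V|+1$, it suffices to prove that $\h_j(M;k)=0$ for $j<\dim\Sigma$. This is clear if $M=\Sigma$, so assume that $M\neq\Sigma$.

Let $\C$ be the family of the sets $E\setminus V$, where $E$ is a circuit of $\Lambda$ such that $V\not\subseteq E$ and $(E\cup V)\setminus a\in\Lambda$. Each such $E$ contains $a$, and $E\setminus V$ is a nonempty face of $\Sigma$. The faces of $\Sigma$ outside $M$ form the poset $U$ of the faces containing a member of $\C$. By Lemma \ref{tri}(2) for $\Lambda$ and $T=V\setminus a$, the union of the members of $\C$ is a face of $\Sigma$. Hence $U$ is contractible by Lemma \ref{coll}. As $U$ is a deformation retract of the complement of $M$ in the sphere $\Sigma$, Alexander duality shows that $M$ is acyclic.
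\end{proof}

\begin{thm}\label{cth}
Let $\Delta$ be a simplicial complex which is not a cone, and consider the conditions:
\begin{enumerate}
\item $\Delta$ is $2$-packed and Gorenstein;
\item $\Delta$ is a $2$-packed member of $W_2$;
\item $I_\Delta^2$ is Cohen-Macaulay.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item[(a)] $(3)\Longrightarrow(1)\Longrightarrow(2)$.
\item[(b)] Condition $(2)$ holds if and only if $R/I_\Delta^2$ satisfies $(S_2)$. In this case $\Delta$ is an orientable normal pseudomanifold, simply connected if $\dim\Delta\geqslant 2$.
\item[(c)] If $I_\Delta$ is generated in degrees at most $3$, or if $\dim\Delta\leqslant 3$, then $(1)$ and $(2)$ are equivalent and imply that $\Delta$ is a PL sphere.
\item[(d)] If $\Delta$ has no special triangle, then it is $2$-packed, and $(1)$, $(2)$, $(3)$ are equivalent and imply that $\Delta$ is a PL sphere.
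\end{enumerate}
\end{thm}
\begin{proof}
Statement (b) is given by Propositions \ref{S2} and \ref{pi}. If $(1)$ holds, then $\Delta$ is pure, and the link of each ridge consists of two points by Lemma \ref{RS}. So $(2)$ holds.

Assume $(3)$. Then $(2)$ holds by (b), and $\Delta$ is Cohen-Macaulay by Lemma \ref{symb}(2). Every link is a $2$-packed member of $W_2$, hence an orientable normal pseudomanifold, and so its top reduced homology is $k$. By Lemma \ref{RS}, $\Delta$ is Gorenstein. This proves (a).

PL spheres are Gorenstein, so (c) follows from (a) and Proposition \ref{sphere}. For (d), use in addition Lemmas \ref{tri} and \ref{CM}.
\end{proof}

\begin{cor}\label{char}
If $\dim\Delta\leqslant4$, then the Cohen-Macaulayness of $I_\Delta^2$ does not depend on $k$.
\end{cor}
\begin{proof}
We may assume that $\Delta$ is not a cone and that $I_\Delta^2$ is Cohen-Macaulay over some field. Then $\Delta$ is a $2$-packed member of $W_2$. By Propositions \ref{pi} and \ref{sphere}, each link is a sphere of dimension at most $3$ or a simply connected closed $4$-manifold. In both cases its integral homology is torsion-free. Each complex $M$ of Lemma \ref{wall} lies in a sphere of dimension at most $3$, so its integral homology is torsion-free too, by Alexander duality. Hence the vanishing conditions in Lemma \ref{symb}(2) do not depend on $k$.
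\end{proof}

It remains to pass to monomial ideals that are not squarefree. Let $J\subseteq P$ be the polarization of a monomial ideal $I\subseteq R$ (see \cite[Section 1.6]{HH}). Thus $J$ is a squarefree monomial ideal of a polynomial ring $P$, and there is a sequence $\theta$ of linear forms, regular on $P$ and on $P/J$, such that $P/(\theta)=R$ and $JR=I$.

\begin{lem}\label{pol}
Suppose that $I$ is generically a complete intersection or syzygetic. If $I^2$ is Cohen-Macaulay, then so is $J^2$.
\end{lem}
\begin{proof}
Note that $P/(J^2+(\theta))=R/I^2$, and that $I$ and $J$ have the same height $c$. We write $e$ for the multiplicity.

Let $I$ be generically a complete intersection. At each minimal prime of height $c$, the module $I/I^2$ is free of rank $c$ over $R/I$. The associativity formula gives $e(R/I^2)=(c+1)e(R/I)$. The same argument applies to the radical ideal $J$, and $e(P/J)=e(R/I)$. Hence $e(P/J^2)=e(R/I^2)$. We may assume that $k$ is infinite. Choose a linear system of parameters $\eta$ of $R/I^2$. Then $\theta$ together with a lift of $\eta$ is a linear system of parameters of $P/J^2$. Since $R/I^2$ is Cohen-Macaulay, the colength of this system is $e(R/I^2)=e(P/J^2)$. Therefore $P/J^2$ is Cohen-Macaulay \cite[Chapter 4]{BH}.

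Let $I$ be syzygetic. As $\theta$ is regular on $P/J$, we have $J\otimes_PR\cong I$. This gives maps
$$\Sym^2_R(I)\cong\Sym^2_P(J)\otimes_PR\longrightarrow J^2\otimes_PR\longrightarrow I^2.$$
The first arrow is surjective and the composite is bijective, so the second arrow is injective. Its kernel is $\Tor_1^P(P/J^2,R)$, the first Koszul homology of $\theta$ on $P/J^2$. Hence $\theta$ is regular on $P/J^2$, and this ring is Cohen-Macaulay.
\end{proof}

\begin{thm}\label{mth}
Let $I$ be a monomial ideal such that $I^2$ is Cohen-Macaulay. If $I$ is generically a complete intersection (for instance, squarefree) or syzygetic, then $I$ is Gorenstein.
\end{thm}
\begin{proof}
By Lemma \ref{pol}, $J^2$ is Cohen-Macaulay, and it suffices to show that $J$ is Gorenstein. Write $P=P'[y_1,\ldots,y_s]$ and $J=KP+(y_1,\ldots,y_s)$, where $K\subseteq P'$ contains no variable. As $P'$-modules,
$$P/J^2\cong P'/K^2\oplus(P'/K)^s,$$
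so $K^2$ is Cohen-Macaulay. If $K=0$, we are done. Otherwise, after discarding the variables that occur in no minimal generator of $K$, we have $K=I_\Delta$ for a complex $\Delta$ which is not a cone. By Theorem \ref{cth}(a), $P/J\cong P'/K$ is Gorenstein.
\end{proof}

If $I\neq0$ and both $R/I$ and $I/I^2$ are Cohen-Macaulay, then these modules have the same dimension, and so $R/I^2$ is Cohen-Macaulay. Thus Theorem \ref{mth} contains Vasconcelos' conjecture for monomial ideals.

\begin{rem}
(1) The first hypothesis of Theorem \ref{mth} cannot be weakened. An Artinian Gorenstein monomial ideal is generated by powers of the variables, so every Gorenstein monomial ideal is generically a complete intersection. Hence a monomial ideal with Cohen-Macaulay square is Gorenstein if and only if it is generically a complete intersection.

(2) We do not know whether every $2$-packed member of $W_2$ is a PL sphere. By the results of Section 2, a counterexample of least dimension would be a simply connected closed PL manifold of dimension at least $4$, in which any two vertices are adjacent and some circuit has at least four elements. We also do not know whether Corollary \ref{char} holds when $\dim\Delta\geqslant5$.
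\end{rem}

\end{document}
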